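\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\am}{\bar\alpha}

\title{A short solution of the Riemann problem\\ for a particle-fluid coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an isothermal gas flowing through a point particle that moves at constant speed and exerts a drag force on it. Aguillon proved that, under two monotonicity assumptions on the force, every Riemann problem has exactly one self-similar solution. We give a short proof, which reduces the problem to one scalar condition on the mass flux, valid for subsonic, sonic and supersonic data alike. The force only has to be continuous, and monotonicity is not needed for existence.
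\end{abstract}

\tableofcontents

\section{Introduction}

This note deals with a one-dimensional isothermal gas of density $\rho>0$, velocity $u$, momentum $q=\rho u$ and sound speed $c>0$. A porous point particle travels through the gas at a prescribed speed $v$. It acts on the gas by a drag force $D$, which depends on the density and on the relative mass flux $\alpha=\rho(u-v)$. The Riemann problem reads
\begin{equation}\label{RP}
\begin{cases}
\partial_t\rho+\partial_x q=0,\\
\partial_t q+\partial_x\left(\dfrac{q^2}{\rho}+c^2\rho\right)=-D(\rho,\alpha)\,\delta_{vt}(x),\\
(\rho,q)(0,x)=U_L\mathbf 1_{x<0}+U_R\mathbf 1_{x>0},
\end{cases}
\end{equation}
with $U_L=(\rho_L,\rho_Lu_L)$ and $U_R=(\rho_R,\rho_Ru_R)$. The model is due to Aguillon~\cite{A}, who built on the Burgers model of Lagouti\`ere, Seguin and Takahashi~\cite{LST}. Since the density jumps at the particle, the source term is understood as a relation between the two traces of the solution.

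A wave of the gas may have the same speed as the particle. Riemann problems near such a resonance were analysed in~\cite{IT,GL}, where it is shown that several solutions can coexist. Large data have been studied for shallow water over a step~\cite{LT} and for the full Euler equations with a point source~\cite{YLF}. For~\eqref{RP}, Theorem~3.1 of~\cite{A} gives existence and uniqueness for all data, provided that $D$ increases with $\alpha$ and $|D|$ decreases with $\rho$. The proof given there is the only one we know. It first computes all possible traces on each side, by composing the waves of the two families. It then treats subsonic and supersonic data separately, and subdivides the latter according to the position of each initial state relative to the traces allowed by the other. Forces that depend on the density require a further discussion in an appendix.

Our proof does not classify the pairs of initial states, and rests on two observations. First, the direction of the flow can be read from the data in advance. Only traces with $\alpha\ge0$ are then needed, and they are described by one monotone function on each side. Second, the substitution $\rho\mapsto\alpha^2/(c^2\rho)$ folds supersonic densities onto subsonic ones, after which the interface relation is an integral of two positive weights. The assumption on $\rho$ says that one weight is below the other. As a result, if $\am$ is the largest flux that the left state can supply, there is a solution with flux $\alpha>0$ exactly when
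\begin{equation}\label{crit}
\bigl(\alpha<\am\ \text{ and }\ \Delta(\alpha)=1\bigr)
\qquad\text{or}\qquad
\bigl(\alpha=\am\ \text{ and }\ \Delta(\am)\ge1\bigr).
\end{equation}
Here $\Delta$ is an explicit integral, which decreases as long as it is positive. All the configurations with a supersonic trace are contained in the last inequality.

Several ingredients come from earlier work. The function $\Delta$ is the one used for subsonic traces in~\cite[Lemma~3.10]{A}, and the comparison of the two weights is a pointwise form of~\cite[Proposition~A.1]{A}. Describing traces by half Riemann problems goes back to Dubois and LeFloch~\cite{DL}. Their parametrization by the flux, up to a maximal flux, is used for valves in~\cite{CFFR}, and a different coupling is reduced to a monotone scalar equation in~\cite{HHW}. Moving a shock along a duct to match an exit condition is classical for steady flows in nozzles and in pipes with friction~\cite{CF,S}. What we add is the criterion~\eqref{crit} and its direct derivation. The only result used without proof is the classical solution of the Riemann problem without particle.

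Section~\ref{Sdef} recalls the notion of solution. Section~\ref{SRiemann} states Theorem~\ref{main} and contains its entire proof. Section~\ref{Sthree} is a complement, showing that the comparison of the two weights cannot be dropped.

\section{Notion of solution}\label{Sdef}

\subsection{The source term as an interface condition}

By a \emph{drag force} we mean a continuous function $D:(0,\infty)\times\R\to\R$ such that $D(\rho,0)=0$ and $\alpha D(\rho,\alpha)>0$ for $\alpha\ne0$. For $\alpha\neq0$ we set
$$
F_\alpha(\rho)=\int_{|\alpha|/c}^{\rho}\frac{c^2-\alpha^2/y^2}{|D(y,\alpha)|}\,dy .
$$
This function is nonnegative and vanishes only at the sonic density $|\alpha|/c$. Larger densities are called subsonic, and smaller ones supersonic.

The interface condition of~\cite{A} comes from steady flows through a particle of positive width. In such a flow $\alpha$ is constant, and $F_\alpha(\rho)$ drops by a total amount $1$ along the smooth parts. There may also be one shock, from a supersonic density $\rho$ to $\alpha^2/(c^2\rho)$. This leads to the following definition.

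\begin{defi}\label{germ}
Two states $(\rho_-,q_-)$ and $(\rho_+,q_+)$ form a pair of the \emph{germ} $\mathcal G_D(v)$ if they have the same flux $\alpha=q_\pm-v\rho_\pm$ and the following holds. If $\alpha=0$, then $\rho_-=\rho_+$. If $\alpha>0$, then one of these two conditions is satisfied:
\begin{itemize}
\item[(G1)] $(c\rho_--\alpha)(c\rho_+-\alpha)\ge0$ and $F_\alpha(\rho_-)-F_\alpha(\rho_+)=1$;
\item[(G2)] $c\rho_-<\alpha\le c\rho_+$ and, for some $\rho\in[\rho_-,\alpha/c]$ and $\theta\in[0,1]$,
$$
F_\alpha(\rho_-)-F_\alpha(\rho)=\theta,\qquad
F_\alpha\Bigl(\frac{\alpha^2}{c^2\rho}\Bigr)-F_\alpha(\rho_+)=1-\theta .
$$
\end{itemize}
If $\alpha<0$, the same is required with $\rho_-$ and $\rho_+$ exchanged, and with $|\alpha|$ in place of $\alpha$ in the bounds on the densities.
\end{defi}

\begin{rem}
This is Definition~2.6 of the arXiv version of~\cite{A}, with two misprints corrected. The integrand of $F_\alpha$ contains $\alpha^2/y^2$, as in the computations of that paper. The interval in (G2) is closed: the endpoint $\rho=\rho_-$ is the case $\theta=0$, which is used in~\cite[Section~4]{A}, and the endpoint $\rho=\alpha/c$ adds nothing to (G1).
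\end{rem}

\subsection{Self-similar solutions}

\begin{defi}\label{sol}
A \emph{self-similar solution} of~\eqref{RP} is a function of $x/t$ that takes the prescribed initial values, is an entropy solution of the isothermal Euler equations in $\{x<vt\}$ and in $\{x>vt\}$, and has traces $U_-$, $U_+$ on $x=vt$ with $(U_-,U_+)\in\mathcal G_D(v)$. The common value of $\alpha$ in these traces is the \emph{flux} of the solution.
\end{defi}

\begin{rem}
This is the notion used in~\cite[Section~3]{A}. The entropy inequality across the particle, derived there for the coupled model, is then automatic. With $P(y)=\alpha^2/y+c^2y$ and with $P(\rho_-)-P(\rho_+)$ as the force on the particle, it reads
$$
\int_{\rho_-}^{\rho_+}\bigl(J(v+\alpha/y)-J(v)\bigr)P'(y)\,dy\le0,
$$
where $J$ is a nondecreasing function attached to the entropy. Say $\alpha>0$. The first factor is nonnegative and nonincreasing in $y$. Along the smooth parts of the flow $P$ falls, and across the shock it first falls and then rises by the same amount. Each part therefore gives a nonpositive contribution.
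\end{rem}

\section{Riemann problem for a particle moving at constant speed}\label{SRiemann}

\begin{thm}\label{main}
Let $D$ be a drag force. For all $U_L,U_R\in(0,\infty)\times\R$ and all $v\in\R$, problem~\eqref{RP} has a self-similar solution. This solution is unique if
\begin{itemize}
\item[\rm(H1)] $D$ is nondecreasing in $\alpha$, and
\item[\rm(H2)] $|D|$ is nonincreasing in $\rho$.
\end{itemize}
\end{thm}

This contains~\cite[Theorem~3.1]{A}, where $D$ is also assumed to be $\mathcal C^1$.

\begin{ex}
Both assumptions hold for $D=\rho^{-k}|\alpha|^{m-1}\alpha$ with $k\ge0$ and $m>0$.
\end{ex}

We replace $x$, $u$ and $D$ by $(x-vt)/c$, $(u-v)/c$ and $c^{-2}D(\rho,c\alpha)$. This preserves the definitions and the assumptions, so from now on
$$
v=0,\qquad c=1,\qquad \alpha=q=\rho u .
$$
They are also preserved by the \emph{reflection} $(x,u)\mapsto(-x,-u)$, which exchanges the two sides and replaces $D$ by $-D(\rho,-\alpha)$.

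\subsection{Accessible states with nonnegative flux}

We begin with the classical theory; see~\cite{GR}, or~\cite[Section~2]{CFFR} for the formulas. Let
$$
\phi(z)=\ln z\quad(0<z\le1),\qquad \phi(z)=\sqrt z-1/\sqrt z\quad(z\ge1).
$$
This is an increasing $\mathcal C^1$ bijection from $(0,\infty)$ to $\R$, and it satisfies
\begin{equation}\label{phi}
z\phi'(z)\ge1\quad\text{for }z>0,\qquad\qquad u-\phi(u^2)=1/u\quad\text{for }u\ge1 .
\end{equation}

\begin{prop}[classical]\label{Lax}
Without particle, every Riemann problem with positive densities has a unique self-similar entropy solution. It is made of a $1$-wave followed by a faster $2$-wave, either of which may be trivial.
\begin{itemize}
\item A $1$-wave joins $(\rho,u)$ on the left to $(\rho',u')$ on the right when $u'=u-\phi(\rho'/\rho)$. It is a rarefaction with speeds $[u-1,u'-1]$ if $\rho'<\rho$, and a shock with speed $u-\sqrt{\rho'/\rho}$ if $\rho'>\rho$.
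\item A $2$-wave joins $(\rho',u')$ on the left to $(\rho,u)$ on the right when $u'=u+\phi(\rho'/\rho)$. It is a rarefaction with speeds $[u'+1,u+1]$ if $\rho'<\rho$, and a shock with speed $u+\sqrt{\rho'/\rho}=u'+\sqrt{\rho/\rho'}$ if $\rho'>\rho$.
\end{itemize}
\end{prop}

Say that a wave \emph{lies on the left} if it is trivial, a shock with negative speed, or a rarefaction with nonpositive speeds. A state $U_-$ is \emph{accessible on the left} if both waves of the Riemann problem $(U_L,U_-)$ lie on the left. Accessibility of $U_+$ \emph{on the right} is defined symmetrically, with the Riemann problem $(U_+,U_R)$.

If we restrict a solution of~\eqref{RP} to one side and extend it by its trace, we get a classical Riemann solution. By Proposition~\ref{Lax}, solutions of~\eqref{RP} are therefore in one-to-one correspondence with the pairs $(U_-,U_+)$ of the germ such that $U_-$ is accessible on the left and $U_+$ on the right.

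The velocities along the $1$-curve from $U_L$ and along the $2$-curve to $U_R$ are
$$
u_1(y)=u_L-\phi(y/\rho_L),\qquad u_2(y)=u_R+\phi(y/\rho_R).
$$

\begin{lemma}\label{left}
There are $\am>0$ and a continuous, strictly decreasing function $\ell$ on $[0,\am]$, with $u_1(\ell(0))=0$ and $\ell(\am)\ge\am$, such that a state with $\alpha\ge0$ is accessible on the left if and only if
$$
\bigl(\alpha<\am\ \text{ and }\ \rho=\ell(\alpha)\bigr)\qquad\text{or}\qquad
\bigl(\alpha=\am\ \text{ and }\ \rho=\am^2/\ell(\am)\bigr).
$$
\end{lemma}

\begin{lemma}\label{right}
There is a continuous increasing function $r$ on $[0,\infty)$, with $u_2(r(0))=0$ and $r(\alpha)\ge\alpha$, such that a state with $\alpha\ge0$ is accessible on the right if and only if
$$
\rho=r(\alpha)\qquad\text{or}\qquad\rho<\alpha^2/r(\alpha).
$$
\end{lemma}

\begin{proof}[Proof (Lemma~\ref{left})]
A nontrivial $2$-wave whose right state has velocity $u\ge0$ reaches positive speeds. Hence such a state is accessible if and only if $u=u_1(\rho)$ and the $1$-wave from $U_L$ lies on the left.
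\begin{itemize}
\item If $u_L\le1$, all $1$-shocks lie on the left, and a rarefaction does so when $u\le1$. The condition is $\rho\ge\rho_*$, where $u_1(\rho_*)=1$.
\item If $u_L>1$, no rarefaction lies on the left. The condition is $\rho=\rho_L$ or $\rho>\rho_*:=\rho_Lu_L^2$. Here $u_1(\rho_*)=1/u_L$ by~\eqref{phi}.
\end{itemize}
Put $\am=\rho_*u_1(\rho_*)\in(0,\rho_*]$. In both cases we have found the states of the $1$-curve with $\rho>\rho_*$, and one more state, with flux $\am$ and density $\am^2/\rho_*$. For $y>\rho_*$, \eqref{phi} gives $(yu_1(y))'\le u_1(y)-1<0$. So $y\mapsto yu_1(y)$ decreases from $\am$ to $0$ as $y$ goes from $\rho_*$ to the zero of $u_1$, and we take for $\ell$ its inverse.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{right})]
The map $y\mapsto yu_2(y)$ is an increasing homeomorphism from $\{u_2\ge0\}$ onto $[0,\infty)$. Let $r_0$ be its inverse, and let $r(\alpha)=\max(r_0(\alpha),\alpha)$.

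Fix a state with $u\ge0$ and put $\hat\rho=\max(\rho,\alpha^2/\rho)=\rho\max(1,u^2)$. In the Riemann problem from this state to $U_R$, the middle density $\rho_M$ is the zero of the increasing function $u_2(y)-u+\phi(y/\rho)$. On the other hand, $r_0(\alpha)$ is the zero of the increasing function $u_2(y)-\alpha/y$. By~\eqref{phi}, these two functions agree at $y=\hat\rho$. Hence $\hat\rho-\rho_M$ and $\hat\rho-r_0(\alpha)$ have the same sign.

The state is accessible as soon as the $1$-wave lies on the right. Indeed, the $2$-wave is faster, and if the $1$-wave is trivial the speeds of the $2$-wave exceed $u\ge0$. By Proposition~\ref{Lax}, the $1$-wave lies on the right exactly in the following cases:
\begin{itemize}
\item $u<1$ and $\rho_M=\rho$, that is, $\alpha<\rho=r_0(\alpha)$;
\item $u=1$ and $\rho_M\le\rho$, that is, $r_0(\alpha)\le\rho=\alpha$;
\item $u>1$ and $\rho_M<\rho u^2$, that is, $\alpha^2/\rho>\max(r_0(\alpha),\alpha)$.
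\end{itemize}
The first two cases together say $\rho=r(\alpha)$, and the third says $\rho<\alpha^2/r(\alpha)$.
\end{proof}

\subsection{Solutions with a prescribed flux}

For $y\ge\alpha>0$ we introduce the weights
$$
f_\alpha(y)=\frac{1-\alpha^2/y^2}{D(y,\alpha)},\qquad
g_\alpha(y)=\frac{1-\alpha^2/y^2}{D(\alpha^2/y,\alpha)} ,
$$
which are positive for $y>\alpha$. The substitution $y\mapsto\alpha^2/y$ in the definition of $F_\alpha$ shows that
\begin{equation}\label{fold}
F_\alpha(s)=\int_\alpha^s f_\alpha,\qquad F_\alpha(\alpha^2/s)=\int_\alpha^s g_\alpha\qquad\text{for }s\ge\alpha ,
\end{equation}
and (H2) implies $g_\alpha\le f_\alpha$. For $0<\alpha\le\am$, we define the oriented integral
$$
\Delta(\alpha)=\int_{r(\alpha)}^{\ell(\alpha)}f_\alpha(y)\,dy .
$$
It has the sign of $\ell(\alpha)-r(\alpha)$.

\begin{prop}\label{key}
Let $\alpha>0$. If $\alpha$ satisfies~\eqref{crit}, there is a solution with flux $\alpha$. Under {\rm(H2)}, condition~\eqref{crit} is also necessary, and there is at most one solution with flux $\alpha$.
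\end{prop}

\begin{proof}
By Lemma~\ref{left} we must have $\alpha\le\am$, and $\rho_-$ is determined by $\alpha$. Write $\ell$ and $r$ for $\ell(\alpha)$ and $r(\alpha)$. By Lemma~\ref{right}, we have to count the densities $\rho_+$ allowed by the germ such that $\rho_+=r$ or $\rho_+<\alpha^2/r$. Note that $\alpha^2/r\le\alpha\le r$.

If $\alpha<\am$, then $\rho_-=\ell>\alpha$. Only (G1) can hold, and it requires $\rho_+\ge\alpha$. So $\rho_+=r$, and (G1) reads $\Delta(\alpha)=1$.

Now let $\alpha=\am$, so that $\rho_-=\alpha^2/\ell\le\alpha$. If $\rho_-=\alpha$, there is no solution because $F_\alpha(\rho_-)=0$, and accordingly $\Delta(\alpha)\le0$. If $\rho_-<\alpha$, set
$$
T(s)=\int_r^s f_\alpha+\int_s^\ell g_\alpha\qquad(s\ge\alpha),
$$
so that $T(\ell)=\Delta(\alpha)$. We apply~\eqref{fold} to the two kinds of $\rho_+$.
\begin{itemize}
\item[(a)] For $\rho_+=\alpha^2/s$ with $s>r$, only (G1) can hold, and it reads $\int_s^\ell g_\alpha=1$. Such an $s$ exists if and only if $T(r)>1$, and it is then unique.
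\item[(b)] For $\rho_+=r$, write $\rho=\alpha^2/s$ in (G2). The two equations become $\theta=\int_s^\ell g_\alpha$ and $1-\theta=\int_r^sf_\alpha$. So (G2) holds if and only if $T(s)=1$ for some $s$ with $r\le s\le\ell$. Condition (G1) can only hold if $r=\alpha$, and is then the case $s=r$.
\end{itemize}
If $T(\ell)\ge1$, then $r<\ell$. Either $T(r)>1$ and (a) gives a solution, or $T(r)\le1\le T(\ell)$ and (b) gives one by the intermediate value theorem.

Under (H2), $T'=f_\alpha-g_\alpha\ge0$. A solution of type (a) then forces $r<\ell$ and $1<T(r)\le T(\ell)$, while a solution of type (b) forces $T(r)\le1\le T(\ell)$. The two types exclude each other, and both require $\Delta(\alpha)\ge1$.
\end{proof}

\subsection{Determination of the flux}

The reflection exchanges $\ell(0)$ and $r(0)$, since these are the zeros of $u_1$ and $u_2$.

\begin{proof}[Proof (Theorem~\ref{main})]
\emph{Step 1: existence.} By Lemmas~\ref{left} and~\ref{right}, a solution with zero flux exists if and only if $\ell(0)=r(0)$, and there is then only one. Otherwise we may assume, after a reflection, that $\ell(0)>r(0)$. The function $\Delta$ is continuous on $(0,\am]$. As $\alpha\to0^+$, the interval of integration tends to $[r(0),\ell(0)]$, and $D(\cdot,\alpha)\to0$ uniformly on compact subsets of $(0,\infty)$. Hence $\Delta(\alpha)\to+\infty$. So either $\Delta(\am)\ge1$, or $\Delta$ takes the value $1$ in $(0,\am)$. In both cases Proposition~\ref{key} provides a solution.

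\emph{Step 2: uniqueness.} Assume (H1) and (H2). If a solution has flux $\alpha>0$, then $\Delta(\alpha)\ge1$ by Proposition~\ref{key}, so that
$$
\ell(0)>\ell(\alpha)>r(\alpha)\ge r(0).
$$
By reflection and Step~1, the flux of every solution has the sign of $\ell(0)-r(0)$, and we may assume that this sign is positive.

Suppose that two solutions have fluxes $0<\alpha<\beta\le\am$. By~\eqref{crit}, $\Delta(\alpha)=1\le\Delta(\beta)$. But the interval $[r(\beta),\ell(\beta)]$ is contained in $[r(\alpha),\ell(\alpha)]$, and $f_\beta<f_\alpha$ on it by (H1). This gives $\Delta(\beta)<\Delta(\alpha)$, a contradiction. All solutions thus have the same flux, and they coincide by Proposition~\ref{key}.
\end{proof}

\section{Three solutions when $|D|$ grows with the density}\label{Sthree}

Assumption (H2) was used only through $g_\alpha\le f_\alpha$ and its mirror image, that is, through
\begin{equation}\label{weak}
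|D(\rho,\alpha)|\ge|D(\alpha^2/\rho,\alpha)|\qquad\text{for }0<\rho<|\alpha| .
\end{equation}
An example with three solutions is given in~\cite[Section~4]{A}. The function $T$ shows that, up to scaling the force, this happens whenever~\eqref{weak} fails.

\begin{prop}
If a drag force $D$ violates~\eqref{weak}, there are $\lambda>0$ and initial data for which problem~\eqref{RP} with the force $\lambda D$ has at least three self-similar solutions.
\end{prop}

\begin{proof}
After a reflection, there are $0<\alpha<y_1<y_2$ with $g_\alpha>f_\alpha$ on $[y_1,y_2]$. Take $U_L=(\alpha^2/y_2,\alpha)$ and $U_R=(y_1,\alpha)$. Then $\am=\alpha$, $\ell(\am)=y_2$, $r(\am)=y_1$, and $0<T(y_2)<T(y_1)$. Multiplying $D$ by $\lambda$ divides $T$ by $\lambda$, so we can arrange that $T(y_2)<1<T(y_1)$. Cases (a) and (b) in the proof of Proposition~\ref{key} then give two solutions with flux $\am$. Since $\ell(0)>r(0)$ and $\Delta(\am)=T(y_2)<1$, Step~1 above gives a third one, with a smaller flux.
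\end{proof}

\end{document}
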